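\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hY}{\widehat{Y}}

\begin{document}
\title{A Normal Form Theorem around Leaves with Finite Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, around a compact symplectic leaf, a Poisson manifold is a minimal coupling of its transverse Poisson structure with a compact structure group if and only if the leaf has finite holonomy. The isotropy Lie algebra is arbitrary, no cohomology group is required to vanish, and the leaf may also be non-compact of finite type. We deduce necessary and sufficient conditions for linearization, and extend the linearization theorems of Crainic--M\u arcu\c t and of M\u arcu\c t to leaves of finite type.
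\end{abstract}
\maketitle

\section*{Introduction}

A \textbf{Poisson structure} on a manifold $M$ is a bivector field $\pi$ for which $\{f,g\}=\pi(df,dg)$ is a Lie bracket. The image of $\pi^\sharp:T^*M\to TM$ integrates to a partition of $M$ into \textbf{symplectic leaves}. By Weinstein's splitting theorem \cite{We}, near a point $x$ of a leaf $(S,\omega_S)$ the manifold is the product of $S$ with a Poisson manifold $(N,\pi_N)$ whose bivector vanishes at the base point. This second factor is the \textbf{transverse Poisson structure}.

We prove a splitting theorem along the whole of $S$. The product has to be replaced by an associated bundle $P\times_GN$ with its minimal coupling Poisson structure. There is also an obstruction: loops in $S$ act on $N$, up to Hamiltonian diffeomorphisms, and this defines the \textbf{holonomy group} of $S$, a quotient of $\pi_1(S,x)$. We say that $S$ has \textbf{finite type} if it is homotopy equivalent to a finite complex, as all compact leaves are.

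\begin{mtheorem}
Let $S$ be an embedded symplectic leaf of finite type of a Poisson manifold $(M,\pi)$. Then $M$ is Poisson diffeomorphic around $S$ to a minimal coupling $P\times_GN$ with $G$ compact if and only if the holonomy group of $S$ is finite.
\end{mtheorem}

The precise statement and its consequences are in section \ref{sec-main}. The proof has two steps. First, surgery on Dirac structures reduces the problem to a compact leaf with finite fundamental group. The first jet along such a leaf provides a compact simply connected principal bundle $P$ with $H^2(P)=0$ (Propositions \ref{prop-surgery} and \ref{prop-jet}). Second, we solve an elliptic system whose solutions are Lie algebroid morphisms defined on $TP$. The space of solutions is the Hamiltonian $G$-space $N$ (Theorem \ref{thm-levi}). The analysis consists of Hodge theory and the ordinary implicit function theorem, and no earlier Poisson linearization theorem is used.

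Our starting point is the theorem of Crainic and M\u arcu\c t \cite{CM1}: if $S$ is compact and its Poisson homotopy bundle $P_x$ is smooth and compact with $H^2(P_x)=0$, then $\pi$ is linearizable around $S$. For one-point leaves this is Conn's theorem \cite{Conn}. The strongest extension known to us is due to M\u arcu\c t \cite{Ma}, who used the Nash--Moser method to replace $P_x$ by any compact connected principal bundle with $H^2=0$ that integrates $T^*M|_S$. We compare the hypotheses.

\smallskip
1. \emph{The isotropy Lie algebra.} In those theorems the isotropy Lie algebra $\g_x$ is of compact type and $T^*M|_S$ is integrable. Here the first jet is arbitrary. For instance, the main theorem applies to \emph{every} compact leaf with finite fundamental group. For such a leaf, we show that linearization around $S$ is equivalent to an equivariant linearization problem at one point (Theorem \ref{thm-crit}).

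\smallskip
2. \emph{The condition $H^2(P_x)=0$.} It was shown in \cite{CM1} that linearization can fail without this condition. We determine all the ways in which it fails. If the structure group of $P_x$ is compact, then $\pi$ is given by its first jet and one equivariant map $f:\g_x^*\to H^2(P_x)$. It is linearizable exactly when $f=0$, and exactly when it is integrable near $S$ (Theorem \ref{thm-f}).

\smallskip
3. \emph{Compactness of the leaf.} The linearization theorems of \cite{CM1,Ma} remain true for leaves of finite type (Theorem \ref{thm-lin}). We do not address the rigidity statement of \cite{Ma}. Some finiteness assumption is needed in the main theorem (Example \ref{ex-infinite}).

\smallskip
4. \emph{Finite holonomy.} The holonomy used here is the reduced Poisson holonomy of Fernandes \cite{Fe}. He proved that a compact, transversely stable leaf with finite holonomy is stable. For regular Poisson structures, normal forms under finite holonomy were obtained in \cite{CM2}, also for leaves of infinite type. For $\g_x$ compact semisimple, Brahic \cite{Br} linearized the vertical part of $\pi$ and its connection. For singular foliations, Levi decompositions along a leaf and reductions to finite dimensional structure groups are known at the formal level \cite{LGR,FLG}. A global splitting theorem for compact K\"ahler Poisson manifolds is proved in \cite{DPPT}.

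\smallskip
Several ideas in the proof come from elsewhere. The gauge fixing is Kuranishi's \cite{Ku}; \v Severa and \v Sira\v n \cite{SS} apply it on simplices to integrate differential graded manifolds. Elliptic theory on a leaf was used by Crainic and Fernandes \cite{CF2} to prove stability of leaves. Enlarging a transitive algebroid by a second homology group appears in \cite{AA}, and linearization by Euler-like vector fields in \cite{Br,BLM}.

\section{The ingredients in more detail}

This section fixes conventions and describes the local model, the holonomy and the first order model. Homology and cohomology have real coefficients unless stated otherwise.

\subsection{Dirac structures}
We refer to \cite{Me} for the following facts. A Dirac structure is a Lagrangian subbundle $L\subset TM\oplus T^*M$ which is closed under the bracket
\[[X+\alpha,X'+\alpha']=[X,X']+\Lie_X\alpha'-\iota_{X'}d\alpha.\]
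It is a Lie algebroid with anchor $\rho(X+\alpha)=X$. The form $\omega_L(X+\alpha,X'+\alpha')=\alpha(X')$ is closed in the complex of $L$, and it induces a closed $2$-form on each leaf. This fixes our sign for $\omega_S$. The structure $L$ is the graph $L_\pi=\{\pi^\sharp\alpha+\alpha\}$ of a Poisson bivector on the open set where the leaf forms are non-degenerate.

A closed $2$-form $B$ acts by the gauge transformation $L^B=\{X+\alpha+\iota_XB\}$, which is an isomorphism of algebroids. If a map $f$ is transverse to the leaves, there is a pullback Dirac structure $f^!L$, whose algebroid is the pullback algebroid. A Dirac structure is a pullback along a surjective submersion $f$ with connected fibers if and only if it contains $\ker df$. The same holds for invariant Dirac structures on principal bundles.

\subsection{The local model}
Let $G$ be a compact Lie group, not necessarily connected. Actions are on the right, and $Y_Z$ denotes the vector field generated by $Y\in\g$ on a $G$-manifold $Z$.

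\begin{definition}
A \textbf{Hamiltonian $G$-germ} is a germ $(N,\pi_N)$ of Poisson manifold at a zero $0$ of $\pi_N$, with a Poisson action of $G$ fixing $0$ and an equivariant map $\mu:N\to\g^*$ such that $\mu(0)=0$ and $Y_N=\pi_N^\sharp d\mu_Y$.
\end{definition}

By Bochner's theorem we may regard $N$ as a neighborhood of $0$ in a representation $V$ of $G$. We call $N$ \textbf{linearizable} if an equivariant change of coordinates makes both $\pi_N$ and $\mu$ linear. Note that $\mu$ is a Poisson map to $\g^*$.

Let $P\to S$ be a principal $G$-bundle with a connection $\theta$. Write $q:P\times V\to P\times_GV$ for the quotient map, $\pr:P\times V\to V$ for the projection, and $\hY=Y_P+Y_V$. Since $\iota_{\hY}d\langle\mu,\theta\rangle=-d\mu_Y$, the right hand side of
\begin{equation}\label{eq-model}
q^!L(P,N)=(\pr^!L_{\pi_N})^{d\langle\mu,\theta\rangle}
\end{equation}
contains the vectors $\hY$. It is also invariant, so the formula defines a Dirac structure $L(P,N)$ on $P\times_GN$. The zero section is a leaf, with zero $2$-form. Changing $\theta$ changes $L(P,N)$ by an exact gauge transformation.

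If $\omega_S$ is a symplectic form on $S$, the gauge transform of $L(P,N)$ by the pullback of $\omega_S$ is Poisson near $S$. This is the \textbf{minimal coupling} $\Pi(P,N)$, also called the Yang--Mills--Higgs phase space (see \cite{BF}). It has $(S,\omega_S)$ as a leaf and $N$ as transverse Poisson structure. For $N=\g^*$ and $\mu=\mathrm{id}$ it is the local model of \cite{CM1}.

\subsection{Holonomy}
Let $L$ be a Dirac structure near the zero section of a vector bundle $p:E\to S$, having $S$ as a leaf. The map
\begin{equation}\label{eq-frame}
L\longrightarrow p^*TS\oplus(\ker dp)^*,\qquad X+\alpha\mapsto\big(dp(X),\alpha|_{\ker dp}\big)
\end{equation}
is an isomorphism along $S$, hence near $S$. Write $v^h+\alpha_v$ for the preimage of $(v,0)$. Then $v\mapsto v^h$ is Vorobjev's connection \cite{Vo}. The fibers of $E$ inherit Poisson structures, which are preserved by parallel transport.

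Let $N$ be the germ of the fiber over $x$. Let $\mathrm{Out}(N)$ be the group of germs of Poisson automorphisms of $N$, modulo time-one flows of time-dependent Hamiltonians. The curvature of the connection is Hamiltonian, so parallel transport defines a homomorphism $\pi_1(S,x)\to\mathrm{Out}(N)$. Its image is the \textbf{holonomy group}. For an embedded leaf of a Poisson manifold we use a tubular neighborhood; up to isomorphism the result is independent of this choice \cite{Fe}.

\subsection{The first order model}
The first jet of $\pi$ along $S$ is encoded by $\omega_S$ and the transitive Lie algebroid $A_S=T^*M|_S$. We say that $P_x$ is smooth if $A_S$ is integrable. Then $P_x$ is the simply connected principal bundle with $A_S=TP_x/G_x$, and its structure group $G_x$ has Lie algebra $\g_x$ \cite{CM1}.

Let $m_s$ be fiberwise multiplication by $s>0$ in a tubular neighborhood $p:E\to S$, and put $sL=\{X+s\alpha:X+\alpha\in L\}$. Call $L$ \textbf{homogeneous} if $m_s^!L=sL$ for all $s$. For $L=L_\pi^{-p^*\omega_S}$, the limit of $s^{-1}m_s^!L$ as $s\to0$ exists and is homogeneous. Its gauge transform by $p^*\omega_S$ is Vorobjev's \textbf{first order model}, which is independent of $E$ up to isomorphism \cite[\S1.2]{Ma}.

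We call $\pi$ \textbf{linearizable} around $S$ if it is Poisson diffeomorphic to this model by a map which is the identity on $S$. Equivalently, $L_\pi^{-p^*\omega_S}$ is homogeneous in some tubular neighborhood. By \eqref{eq-model}, $L(P,N)$ is homogeneous whenever $\pi_N$ and $\mu$ are linear.

\section{The main theorem in full: consequences and examples}\label{sec-main}

We now state the main theorem precisely, followed by three results on linearization. In all four statements, $S$ is an embedded symplectic leaf of finite type of a Poisson manifold $(M,\pi)$.

\begin{mtheorem}[precise version]
The following are equivalent:
\begin{enumerate}
\item[(a)] The holonomy group of $S$ is finite.
\item[(b)] There exist a compact Lie group $G$, a principal $G$-bundle $P\to S$, a Hamiltonian $G$-germ $N$, and a Poisson diffeomorphism between neighborhoods of $S$ in $(M,\pi)$ and in $(P\times_GN,\Pi(P,N))$ which is the identity on $S$.
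\end{enumerate}
\end{mtheorem}

\begin{theorem}\label{thm-crit}
If $\pi_1(S)$ is finite, then $P$ in (b) can be chosen simply connected and depending only on $A_S$. Whenever $P$ in (b) is simply connected, $\pi$ is linearizable around $S$ if and only if the Hamiltonian $G$-germ $N$ is linearizable.
\end{theorem}

\begin{theorem}\label{thm-lin}
If $A_S\cong TP/G$, where $G$ is compact and $P$ is connected with $H^2(P)=0$, then $\pi$ is linearizable around $S$.
\end{theorem}

For compact $S$ this is \cite[Theorem 1(a)]{Ma}, and if moreover $P=P_x$ it is the main theorem of \cite{CM1}.

Next, suppose that $P_x$ is smooth and $G_x$ is compact, with no condition on $H^2(P_x)$. The first order model lives on $P_x\times_{G_x}\g_x^*$. In section \ref{sec-lin} we construct from $P_x$ a closed equivariant form $\varpi\in\Omega^2(P_x;H_2(P_x))$, pulled back from $P_x/G_x^0$, with $\int_c\varpi=[c]$ for all $2$-cycles $c$. Consider a germ of a smooth equivariant map
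\[f:\g_x^*\longrightarrow H^2(P_x),\qquad f(0)=0,\quad d_0f=0.\]
It is constant on $G_x^0$-orbits. Hence $\langle f,\varpi\rangle$ descends to a $2$-form on $P_x\times_{G_x}\g_x^*$ which is closed on the leaves. Adding it to the leaf forms of the first order model gives a Poisson structure $\Pi_f$ with the same first jet along $S$.

\begin{theorem}\label{thm-f}
Assume that $P_x$ is smooth and $G_x$ is compact.
\begin{enumerate}
\item[(a)] Around $S$, $\pi$ is Poisson diffeomorphic to some $\Pi_f$, by a map which is the identity on $S$.
\item[(b)] For such an $f$, the following are equivalent: $f=0$; $\pi$ is linearizable around $S$; some neighborhood of $S$ is integrable.
\item[(c)] Assume $\g_x\neq0$, and let $G_x'\subset G_x$ consist of the elements that preserve every $G_x^0$-orbit in $\g_x^*$. All Poisson structures with the first jet of $\pi$ along $S$ are linearizable if and only if $H^2(P_x)^{G_x'}=0$. For simply connected $S$, this condition is $H^2(P_x)=0$.
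\end{enumerate}
\end{theorem}

\begin{example}
The non-linearizable structure $(1+r^2)\pi_{S^2}+\pi_{\mathrm{lin}}$ on $S^2\times\mathfrak{so}(3)^*$ from \cite{CM1} is $\Pi_f$ for $f=-\frac{r^2}{1+r^2}[\omega_S]$. It is the minimal coupling of the Hopf bundle with $\mathfrak{so}(3)^*$, on which the circle acts trivially but with a non-zero moment map.
\end{example}

\begin{example}[nilpotent isotropy]
Let $S$ be simply connected and $\g_x$ nilpotent. In Theorem \ref{thm-crit}, the group $G$ is then connected. The linear part of $Y_N$ is a coadjoint operator of $\g_x$, so it is both nilpotent and semisimple. Thus $G$ acts trivially on $N$, and the components of $\mu$ are Casimirs. Therefore $M$ is isomorphic around $S$ to $S\times N$, with leaves
\[\big(S\times C,\ \omega_S+\omega_C+\langle\mu(C),d\theta\rangle\big),\]
where $(C,\omega_C)$ runs over the leaves of $N$. This holds however degenerate $\pi_N$ is. Compare the formal triviality theorem of \cite{LGR}.
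\end{example}

\begin{example}[infinite type]\label{ex-infinite}
Let $X$ be an infinite connected sum of copies of $S^2\times S^2$. Choose spheres $c_k$ and closed $2$-forms $\beta_k$, for $k\geq1$, with locally finite supports and $\int_{c_j}\beta_k=\delta_{jk}$. The symplectic forms $\omega_{\mathrm{can}}+\sum_kt^k\beta_k$ on $S=T^*X$ define a Poisson structure on $S\times\R$. The leaf $S\times\{0\}$ is simply connected. In a minimal coupling, the areas of the spheres $c_k\times\{t\}$ would be linear combinations of finitely many germs in $t$, namely the components of $\mu$. But these areas are the germs $t^k$. So (b) fails.
\end{example}

\section{Dirac structures around a leaf: the framework}

Working with Dirac structures lets us replace the leaf by another manifold, which need not be symplectic. This section collects the tools for doing so. All objects are germs along the zero section, and we shrink their domains without comment.

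\begin{definition}
A \textbf{Dirac neighborhood} of a connected manifold $S$ is a germ of Dirac structure $L$ along the zero section of a vector bundle $E\to S$, having $S$ as a leaf. Two of them are \textbf{equivalent}, written $L\sim L'$, if $\Phi^!L'=L^B$ for a closed $2$-form $B$ and a diffeomorphism $\Phi$ which covers $\mathrm{id}_S$ and preserves the zero sections.
\end{definition}

For any smooth map $f:S'\to S$, the map $f^*E\to E$ is transverse to the leaves near the zero section. So $L$ pulls back to a Dirac neighborhood $f^*L$ of $S'$. This operation respects equivalences, compositions and the connection of \eqref{eq-frame}. Moreover $f^*L(P,N)=L(f^*P,N)$.

\begin{lemma}\label{lem-moser}
Suppose that two Poisson structures define equivalent Dirac neighborhoods of $S$ and induce the same symplectic form on $S$. Then they are Poisson diffeomorphic around $S$, by a map which is the identity on $S$.
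\end{lemma}

\begin{proof}
The form $B$ pulls back to zero on $S$, so $B=d\beta$ with $\beta$ vanishing at the points of $S$. For $s\in[0,1]$, the structures $L^{sB}$ have $(S,\omega_S)$ as a leaf. Hence they are graphs of Poisson bivectors $\Pi_s$ near $S$. By Moser's argument \cite{Me}, the flow of $-\Pi_s^\sharp\beta$ identifies them. This flow fixes $S$, so it exists up to time $1$ near $S$.
\end{proof}

\begin{lemma}\label{lem-homotopy}
If $f_0,f_1:S'\to S$ are homotopic, then $f_0^*L\sim f_1^*L$.
\end{lemma}

\begin{proof}
Let $K$ be the pullback of $L$ by a smooth homotopy $S'\times\R\to S$. Consider the section $\partial_s^h+\alpha$ of $K$ given by \eqref{eq-frame}. The flow $\varphi_s$ of $\partial_s^h$ preserves the zero section and covers the translations. So it is defined up to time $1$ near $S'\times\{0\}$. As for any section of a Dirac structure, $\varphi_1^!K=K^B$ with $B=\int_0^1\varphi_s^*d\alpha\,ds$. Now restrict to the bundle over $S'\times\{0\}$.
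\end{proof}

\begin{lemma}\label{lem-circle}
A Dirac neighborhood of the circle with trivial holonomy group is equivalent to the product $(S^1\times N,\pr^!L_{\pi_N})$.
\end{lemma}

\begin{proof}
Here $\alpha_{\partial_s}=0$, since $L$ is isotropic. The gauge transformation by $d(H\,ds)$, for a function $H$ on $E$, leaves the Poisson structures of the fibers unchanged. It adds to $\partial_s^h$ the fiberwise Hamiltonian vector field of $H$. Transport around the circle is by assumption the time-one flow of a time-dependent Hamiltonian. We can therefore cancel it with an $H$ supported over an interval. Parallel transport then identifies $E$ with $S^1\times N$ in such a way that $\partial_s\in L$, and so $L=\pr^!L_{\pi_N}$.
\end{proof}

Finally, we compare a manifold $S$ of finite type with a closed manifold. Embed a finite simplicial complex homotopy equivalent to $S$ in $\R^n$, with codimension at least $5$. Let $W$ be a compact smooth regular neighborhood, and let
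\[S_1=\partial(W\times[0,1])\]
with its corners smoothed. By general position, the inclusion $S_1\subset W\times[0,1]$ is $3$-connected. We obtain smooth maps
\begin{equation}\label{eq-retract}
S\stackrel{i}{\longrightarrow}S_1\stackrel{r}{\longrightarrow}S,\qquad r\circ i\simeq\mathrm{id}_S,
\end{equation}
where $r$ is $3$-connected and $i(S)\subset W\times\{0\}$. By Lemma \ref{lem-homotopy}, $L\sim i^*r^*L$.

\section{Proof of the main theorem; step 1: reduction to a simply connected bundle}

In this section we first reduce to a closed leaf with finite fundamental group. We then extract a compact structure group from the first jet along such a leaf.

\subsection{Surgery}

\begin{proposition}\label{prop-surgery}
Let $L$ be a Dirac neighborhood with finite holonomy group of a manifold $S$ of finite type. Then $L\sim j^*L'$, where $L'$ is a Dirac neighborhood of a closed manifold $S'$ with finite fundamental group and $j:S\to S'$ is a smooth map.
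\end{proposition}

\begin{proof}
Use \eqref{eq-retract} and put $L_1=r^*L$, a Dirac structure on $E_1=r^*E$. The kernel of the holonomy has finite index in $\pi_1(S_1)=\pi_1(S)$, so it is finitely generated. Represent its generators, up to conjugacy, by disjoint embedded circles in the interior of $W\times\{1\}$. They have disjoint tubular neighborhoods $U\cong S^1\times\R^{n-1}$ which miss $i(S)$. By Lemmas \ref{lem-homotopy} and \ref{lem-circle}, over each $U$ there are a fiber-preserving diffeomorphism $\Phi:U\times V\to E_1|_U$ and a closed form $B$ with
\[\Phi^!L_1=(\pr^!L_{\pi_N})^B.\]

After shrinking $U$ and replacing $L_1$ by an equivalent structure, we may assume that $B=0$ and that $\Phi$ is fiberwise linear. Indeed, $B$ is exact because $H^2(U)=0$. Multiplying a primitive by a cut-off function on $U$ gives a global gauge transformation which removes $B$ near the circle. Next, let $\Phi_1$ be the fiberwise linear part of $\Phi$. Then $\Phi\Phi_1^{-1}$ is tangent to the identity on each fiber. Interpolating with the identity by a cut-off function gives a fiber-preserving diffeomorphism germ of $E_1$ which equals $\Phi\Phi_1^{-1}$ near the circle. We pull back $L_1$ by it.

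Now perform surgery on each circle, replacing $S^1\times D^{n-1}$ by $D^2\times S^{n-2}$. Call the result $S'$. Since $n\geq4$, the group $\pi_1(S')$ is isomorphic to the holonomy group. Over each $D^2\times S^{n-2}$ take the product with $N$, and glue it to $L_1$ by $\Phi$. This gives a Dirac neighborhood $L'$ of $S'$. The map $i$ defines a map $j:S\to S'$, and $j^*L'=i^*L_1\sim L$.
\end{proof}

\subsection{The compact structure group}

\begin{lemma}\label{lem-torus}
Let $K$ be compact, and let $Q$ be a simply connected principal $K$-bundle over a manifold $S$ of finite type. There exist an extension $1\to\mathbb T\to G\to K\to1$ by a torus with Lie algebra $\mathfrak t=H_2(Q)$, and a principal $G$-bundle $P\to S$ with $P/\mathbb T=Q$, such that $P$ is simply connected and $H^2(P)=0$. The curvature of $P\to Q$ has period $[c]$ on each $2$-cycle $c$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the image of the finitely generated group $H_2(Q;\mathbb Z)$ in $\mathfrak t$, and let $\mathbb T=\mathfrak t/\Lambda$. By averaging, choose a closed form $\Omega\in\Omega^2(Q;\mathfrak t)$ with $\int_c\Omega=[c]$ and $k^*\Omega=k_*\Omega$ for all $k\in K$. Here $k_*$ is the action on homology. As $Q$ is simply connected, there is a principal $\mathbb T$-bundle $P\to Q$ with a connection $\vartheta$ of curvature $\Omega$. It is unique up to isomorphism, and its automorphism group is $\mathbb T$.

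Let $G$ be the group of diffeomorphisms $g$ of $P$ which cover some $k\in K$ and satisfy $g^*\vartheta=k_*\vartheta$. By the uniqueness, $G\to K$ is onto with kernel $\mathbb T$. The group $G$ is a closed group of isometries for the metric built from $\vartheta$ and from invariant metrics on $Q$ and $\mathfrak t$. It acts freely, and its orbits are the compact fibers of $P\to S$. So $G$ is a compact Lie group and $P$ is a principal $G$-bundle.

The boundary map $\pi_2(Q)=H_2(Q;\mathbb Z)\to\pi_1(\mathbb T)=\Lambda$ is onto and has finite kernel. Hence $\pi_1(P)$ is trivial and $\pi_2(P)$ is finite. By the Hurewicz theorem, $H^2(P)=0$.
\end{proof}

\begin{proposition}\label{prop-jet}
Let $A$ be a transitive Lie algebroid over a connected manifold $S$ of finite type with finite fundamental group. There exist a compact group $G$, a simply connected principal $G$-bundle $P\to S$ with $H^2(P)=0$, and a Lie algebroid morphism $\phi:TP/G\to A$ over $S$.
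\end{proposition}

\begin{proof}
Let $Z\subset A$ be the bundle of centers of the isotropy Lie algebras. The adjoint representation embeds $A/Z$ in the Atiyah algebroid of the frame bundle of $\ker\rho$, so $A/Z$ is integrable \cite{Mack}. Write $A/Z=TQ'/H$, where $Q'$ is a simply connected principal $H$-bundle.

The group $\pi_0(H)\cong\pi_1(S)$ is finite. Hence $H$ has a maximal compact subgroup $K$, and $H/K$ is contractible \cite[Ch.~XV]{Ho}. So $Q'$ has a reduction $Q$ to $K$. It is homotopy equivalent to $Q'$, hence simply connected. Lemma \ref{lem-torus} gives $P$ and morphisms
\[TP/G\longrightarrow TQ/K\longrightarrow A/Z.\]

The obstruction to lifting the composition to $A$ is the class in $H^2(TP/G;Z)$ of the pulled back abelian extension. This cohomology is computed by the $G$-invariant forms on $P$ with values in the pullback of $Z$. That pullback is a flat bundle on $P$, hence trivial. Since $H^2(P)=0$ and $G$ is compact, the obstruction vanishes.
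\end{proof}

\section{Proof of the main theorem; step 2: a Levi decomposition along the leaf}

In this section we extend a morphism $\phi$ as in Proposition \ref{prop-jet} from the leaf to a neighborhood, and then finish the proof of the main theorem.

Let $L$ be a Dirac neighborhood of $S$, on a bundle $E$. Let $G$ be compact, $P\to S$ a connected principal $G$-bundle, and $\phi:TP/G\to L|_S$ a Lie algebroid morphism over $S$. We assume one of the following:
\begin{enumerate}
\item[(i)] $P$ is simply connected;
\item[(ii)] $\phi$ is an isomorphism.
\end{enumerate}
The algebroid $L|_S$ acts on the normal bundle $E$ by the Bott representation, which is dual to the adjoint representation on the isotropy bundle $E^*$. Through $\phi$, this gives an invariant flat connection on the pullback of $E$ to $P$. For $Y\in\g$, the section $-\phi(Y_P)$ of the dual bundle is flat. So the flat bundle is trivial in both cases. Let $V$ be its space of flat sections. Then $E=P\times_GV$, and we have an equivariant map
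\[\phi_0:\g\to V^*,\qquad \phi_0(Y)=-\phi(Y_P).\]
In case (ii) we use $\phi_0$ to identify $V$ with $\g^*$.

\begin{theorem}\label{thm-levi}
In this situation, assume that $S$ has finite type and $H^2(P)=0$. Then $L\sim L(P,N)$ for a Hamiltonian $G$-germ $N\subset V$ with $d_0\mu_Y=\phi_0(Y)$.
\end{theorem}

When $S$ is a point, case (i) is the smooth Levi decomposition of Monnier and Zung \cite{MZ}, for which a geometric proof was asked for in \cite{CF3}.

We may assume that $S$ is compact. Indeed, $\phi$ pulls back along the map $r$ of \eqref{eq-retract}. The map $r^*P\to P$ is $3$-connected, so all the hypotheses persist. If $r^*L\sim L(r^*P,N)$, then
\[L\sim i^*r^*L\sim L(i^*r^*P,N)\sim L(P,N).\]

\subsection{Step 2.1: The equations}
After a gauge transformation, the $2$-form of the leaf $S$ is zero. Then $L|_S=TS\oplus E^*$, and the second component of $\phi$ is an invariant form $\eta_0\in\Omega^1(P;V^*)$. Let $y$ be the coordinate on $V$, and put
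\[\tau_0=\langle y,\eta_0\rangle,\qquad \hL=(q^!L)^{d\tau_0}.\]
This is an invariant Dirac structure near the leaf $P=P\times\{0\}$ of $P\times V$. Along $P$ we have $\iota_vd\tau_0=-\eta_0(v)$ for $v\in TP$. So $\hL|_P=TP\oplus V^*$, and $TP$ is a subalgebroid because $\phi$ is a morphism. Also, since $\hY\in q^!L$,
\begin{equation}\label{eq-Y}
\hY+d\mu^0_Y\in\hL,\qquad\text{where}\quad \mu^0_Y=-\tau_0(\hY)=\langle y,\phi_0(Y)\rangle.
\end{equation}

By \eqref{eq-frame}, we identify $\hL$ equivariantly with $TP\oplus V^*$ over a neighborhood of $P$. The de Rham algebra of the algebroid $\hL$ is then generated by its subcomplex $\Omega(P)$, by functions on $P\times V$, and by the coordinates $\xi_i$ on $V^*$, placed in degree one. Its differential has the form
\[d_Ly^i=\Gamma^i+\sum_j\Pi^{ij}\xi_j,\qquad d_L\xi_i=F_i+\sum_j\Gamma_i^j\xi_j+\sum_{j,k}c_i^{jk}\xi_j\xi_k,\]
where the coefficients are forms on $P$ depending on $y$. At $y=0$:
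\begin{itemize}
\item $\Gamma^i$ and $\Pi^{ij}$ vanish, because $P$ is a leaf;
\item $\partial\Gamma^i/\partial y^j$ and $\Gamma^j_i$ vanish, because constant sections of $V$ and $V^*$ are flat;
\item $F_i$ vanishes, because $TP$ is a subalgebroid.
\end{itemize}
Write $O_2$ for an element that vanishes to second order in $(y,\xi)$ at $(0,0)$. Then, for some $C\in\Omega^2(P;\mathrm{Hom}(V,V^*))$,
\begin{equation}\label{eq-orders}
d_Ly=O_2,\qquad d_L\xi=Cy+O_2,\qquad \omega_{\hL}=O_2.
\end{equation}
For the last formula, note that $\omega_{\hL}$ vanishes at $y=0$. So we only have to check that $\alpha_v(w^h)=O(|y|^2)$ for vector fields $v,w$ on $P$. Along $P$, the forms $\alpha_v,\alpha_w$ vanish and $v^h,w^h$ are tangent to $P$. Hence the covector part of $[v^h+\alpha_v,w^h+\alpha_w]$ along $P$ is $d(\alpha_v(w^h))$. It vanishes because $TP$ is a subalgebroid.

A pair $u=(z,\eta)\in C^\infty(P;V)\oplus\Omega^1(P;V^*)$, with $z$ small, defines a bundle map $TP\to\hL$, $v\mapsto(v,\eta(v))$, over the graph of $z$. The pullback $u^*$ substitutes $z$ for $y$ and $\eta$ for $\xi$. The map $u$ is a Lie algebroid morphism if and only if
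\[\delta:=d\circ u^*-u^*\circ d_L\]
vanishes. Put $\mathcal Q(u)=(u^*d_Ly,u^*d_L\xi)$, which involves no derivatives of $u$, and
\[\varepsilon=(e,R):=(\delta y,\delta\xi)=du-\mathcal Q(u).\]
Since $\delta$ vanishes on $\Omega(P)$, the chain rule gives, for any element $\Theta$ of the algebra,
\begin{equation}\label{eq-chain}
\delta\Theta=\sum_ie^i\wedge u^*\frac{\partial\Theta}{\partial y^i}+\sum_iR_i\wedge u^*\frac{\partial\Theta}{\partial\xi_i}.
\end{equation}
So $u$ is a morphism if and only if $\varepsilon=0$. From $d^2=0$ and $d_L^2=0$ we also get the Bianchi identity
\begin{equation}\label{eq-bianchi}
d\circ\delta=-\delta\circ d_L.
\end{equation}

\subsection{Step 2.2: Solving the equations}

\begin{proposition}\label{prop-family}
For $t\in V$ near $0$ there is a smooth $G$-equivariant family of Lie algebroid morphisms $u_t=(z_t,\eta_t):TP\to\hL$ with $u_0=0$ and $z_t=t+O(|t|^2)$.
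\end{proposition}

\begin{proof}
Choose an invariant metric on $P$. Let $\Harm$ be the harmonic projection, and let $h$ be the composition of $d^*$ with the Green operator. Then
\[1=\Harm+dh+hd,\qquad hdh=h.\]
The operator $h$ commutes with $G$ and gains one Sobolev derivative. We solve
\begin{equation}\label{eq-kur}
u=(t,0)+h\mathcal Q(u)
\end{equation}
in the Sobolev space of order $k>\frac12\dim P$, on which $\mathcal Q$ is a smooth map near $0$. By \eqref{eq-orders}, $\mathcal Q(0)=0$, and the derivative of $h\mathcal Q$ at $0$ is $(z,\eta)\mapsto(0,h(Cz))$. This operator has square zero. The implicit function theorem therefore gives a unique small solution $u_t$, smooth in $t$, with $u_0=0$ and $z_t=t+O(|t|^2)$. Uniqueness implies equivariance. If $t\mapsto u_t$ is smooth into the Sobolev space of order $l\geq k$, then by \eqref{eq-kur} it is smooth into that of order $l+1$. So $u_t$ is smooth jointly in $t$ and in the point of $P$.

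It remains to show that the error $\varepsilon=(e,R)$ of $u_t$ vanishes. We use $L^2$ norms, and $\lesssim$ denotes inequality up to a constant independent of $t$. By \eqref{eq-kur}, $h\varepsilon=hdh\mathcal Q(u_t)-h\mathcal Q(u_t)=0$. Since $H^2(P)=0$, it follows that
\[e=\Harm e+h\,de,\qquad R=h\,dR.\]
We have $\sup|u_t|\lesssim|t|$. So \eqref{eq-chain} gives $\|\delta\Theta\|\lesssim|t|\,\|\varepsilon\|$ whenever $\Theta=O_2$. By \eqref{eq-bianchi} and \eqref{eq-orders},
\[\|de\|\lesssim|t|\,\|\varepsilon\|,\qquad \|dR\|\lesssim\|e\|+|t|\,\|\varepsilon\|.\]
Therefore
\begin{equation}\label{eq-est}
\|\varepsilon\|\lesssim\|\Harm e\|+|t|\,\|\varepsilon\|.
\end{equation}
In case (i), $\Harm e=0$, so $\varepsilon=0$ for small $t$.

In case (ii), $V=\g^*$. Fix a maximal torus $\mathbb S\subset G$ with Lie algebra $\mathfrak s$. By equivariance, it suffices to treat the points $t$ fixed by $\mathbb S$. Then $u_t$ is $\mathbb S$-invariant, and so is $\sigma=u_t^*\omega_{\hL}\in\Omega^2(P)$. Since $\omega_{\hL}$ is closed, $d\sigma=\delta\omega_{\hL}$, and hence $\|d\sigma\|\lesssim|t|\,\|\varepsilon\|$ by \eqref{eq-orders}. As $H^2(P)=0$, we have $\sigma=dh\sigma+h\,d\sigma$. For a unit vector $Y\in\mathfrak s$, the form $\iota_{Y_P}dh\sigma=-d\iota_{Y_P}h\sigma$ is exact. Thus
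\[\|\Harm\,\iota_{Y_P}\sigma\|\lesssim|t|\,\|\varepsilon\|.\]

Let $\zeta:P\to P\times V$ be the graph of $z_t$. Then $u_t(v)$ has vector part $d\zeta(v)-e(v)$, and its covector part $\lambda(v)$ is $O(|t|)$. By invariance, $\hY=d\zeta(Y_P)=\rho(u_t(Y_P))+e(Y_P)$. The pairing of $u_t(v)$ with the element \eqref{eq-Y} of $\hL$ is zero, which reads
\[\sigma(v,Y_P)+\lambda(v)\big(e(Y_P)\big)+d\langle z_t,Y\rangle(v)-\langle e(v),Y\rangle=0.\]
Taking harmonic parts gives $\|\langle\Harm e,Y\rangle\|\lesssim|t|\,\|\varepsilon\|$. Now $\Harm e$ is $\mathbb S$-invariant, and $\mathbb S$ acts trivially on harmonic forms. So $\Harm e$ takes values in $(\g^*)^{\mathbb S}\cong\mathfrak s^*$, and we conclude that $\|\Harm e\|\lesssim|t|\,\|\varepsilon\|$. By \eqref{eq-est}, $\varepsilon=0$ for small $t$.
\end{proof}

\subsection{Step 2.3: The moment map}

\begin{proof}[Proof of Theorem \ref{thm-levi}]
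The map $(a,t)\mapsto(a,z_t(a))$ is an equivariant diffeomorphism of $P\times V$ near $P$, tangent to the identity along $P$. We pull back $L$, $\hL$, $\tau_0$ and $\mu^0$ by it and keep their names. Let $\F=\ker d\,\pr$. The morphisms $u_t$ now assemble into an invariant subbundle
\[D=\{v+\chi(v):v\in\F\}\subset\hL,\]
where the covector $\chi(v)$ vanishes along $P$. This subbundle is involutive, because its anchor is tangent to the submanifolds $P\times\{t\}$ and each $u_t$ is a morphism.

Give forms on $P\times V$ their bidegree, with $P$ first, and write $d=d_P+d_V$. Since $D$ is isotropic, there is a unique form $b=b^{2,0}+b^{1,1}$ with $\iota_vb=\chi(v)$ for all $v\in\F$. It is invariant. Involutivity of $D$ means that $\iota_v\iota_wdb=0$ for $v,w\in\F$, that is,
\[d_Pb^{2,0}=0,\qquad d_Vb^{2,0}+d_Pb^{1,1}=0.\]
Apply $h$ and $\Harm$ along $P$, and put $\tau_1=hb^{2,0}$. Since $H^2(P)=0$, the form $b'=b-d\tau_1$ has type $(1,1)$, and $d_Pb'=0$. Hence
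\[b'=d_P\tau_2+\kappa,\qquad \tau_2=hb',\qquad \kappa=\Harm b'=\sum_i\alpha_i\wedge\lambda_i,\]
where the $\alpha_i$ are a basis of the harmonic $1$-forms on $P$ and the $\lambda_i$ are $1$-forms on $V$. The form $\tau=\tau_1+\tau_2$ is invariant. By construction and by \eqref{eq-Y}, the Dirac structure $K=\hL^{-d\tau}$ contains
\begin{equation}\label{eq-K}
v+\sum_i\alpha_i(v)\lambda_i\quad(v\in\F)\qquad\text{and}\qquad \hY+d\mu_Y,
\end{equation}
where $\mu_Y=(\tau-\tau_0)(\hY)=\mu_Y^0+\tau(\hY)$.

Along $P$ we have $b=0$, and hence also $d_Vb^{2,0}=0$. So $\tau_1=O(|t|^2)$, $\tau_2=O(|t|)$ and $\tau(\hY)=O(|t|^2)$. Thus $\mu_Y=0$ and $d\mu_Y=\phi_0(Y)$ along $P$.

We claim that $\F\subset K$. In case (i) there are no $\alpha_i$, so this is \eqref{eq-K}. In case (ii), the elements \eqref{eq-K} span $K$ along $P$, hence near $P$. So $\rho(K)$ is spanned by $\F$ and the vectors $Y_V$. Pairing the two kinds of elements in \eqref{eq-K} gives
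\[d_P\mu_Y+\sum_i\lambda_i(Y_V)\,\alpha_i=0.\]
An exact harmonic form is zero, so $\lambda_i(Y_V)=0$. Thus $\lambda_i$ annihilates $\rho(K)$, which means that $\lambda_i\in K$. The claim follows.

Consequently $K=\pr^!L_N$ for an invariant Dirac structure $L_N$ on a neighborhood $N$ of $0$ in $V$. It has $\{0\}$ as a leaf, so it is the graph of a Poisson bivector $\pi_N$ vanishing at $0$. By \eqref{eq-K}, $\mu_Y$ is a function on $N$ and $Y_N=\pi_N^\sharp d\mu_Y$. The map $\mu$ is equivariant because $\tau-\tau_0$ is invariant. So $N$ is a Hamiltonian $G$-germ.

Finally, for any connection $\theta$, the form $\tau-\tau_0-\langle\mu,\theta\rangle$ is invariant and vanishes on all $\hY$. Hence it equals $q^*\beta$ for some $1$-form $\beta$. Since $q^!L=K^{d(\tau-\tau_0)}$, formula \eqref{eq-model} gives $L=L(P,N)^{d\beta}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Assume (a), and let $L$ be the graph of $\pi$ in a tubular neighborhood. By Proposition \ref{prop-surgery}, $L\sim j^*L'$, where $L'$ is a Dirac neighborhood of a closed manifold with finite fundamental group. By Proposition \ref{prop-jet} and Theorem \ref{thm-levi}, $L'\sim L(P',N)$. So $L\sim L(P,N)$ with $P=j^*P'$. Lemma \ref{lem-moser}, applied to $\pi$ and $\Pi(P,N)$, gives (b).

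Conversely, by \eqref{eq-model}, Vorobjev's connection for $\Pi(P,N)$ is the connection associated to $\theta$. So transport along loops is given by elements of $G$. The elements of $G^0$ act by Hamiltonian diffeomorphisms. Hence the holonomy group is a subquotient of the finite group $G/G^0$.
\end{proof}

\section{Proofs of the linearization results}\label{sec-lin}

We now deduce the remaining three theorems of section \ref{sec-main}.

\begin{proof}[Proof of Theorem \ref{thm-lin}]
By case (ii) of Theorem \ref{thm-levi} and by Lemma \ref{lem-moser}, $\pi$ is isomorphic to $\Pi(P,N)$, where $d_0\mu$ is invertible. Then $\mu$ is an equivariant Poisson diffeomorphism from $N$ onto the germ of $\g^*$ at $0$. In these coordinates $\pi_N$ and $\mu$ are linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
The first assertion follows from Proposition \ref{prop-jet} applied to $A_S$, together with Theorem \ref{thm-levi} and Lemma \ref{lem-moser}. If $N$ is linearizable, then in suitable coordinates $L(P,N)$ is homogeneous, so $\pi$ is linearizable.

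Conversely, let $\pi=\Pi(P,N)$ be linearizable, with $P$ simply connected. Choose a tubular neighborhood, with projection $p'$, in which $L_\pi^{-p'^*\omega_S}$ is homogeneous. Write $p^*\omega_S-p'^*\omega_S=d\beta_0$, with $\beta_0$ vanishing at the points of $S$. Put
\[K=\pr^!L_{\pi_N},\qquad \gamma=\langle\mu,\theta\rangle+q^*\beta_0.\]
Then $K^{d\gamma}$ is the pullback by $q$ of the homogeneous structure. Lift the Euler vector field of the tubular neighborhood to an invariant vector field $\E$ on $P\times N$ which vanishes along $P$. By homogeneity, $X+\alpha\mapsto\Lie_\E(X+\alpha)-\alpha$ preserves the sections of $K^{d\gamma}$. So the sections of $K$ are preserved by
\begin{equation}\label{eq-der}
X+\alpha\longmapsto\Lie_\E(X+\alpha)-\alpha+\iota_Xd\beta,\qquad \beta=\Lie_\E\gamma-\gamma.
\end{equation}
Let $t$ be the coordinate on $N\subset V$. For $a\in P$, let $\E_a$ be the $N$-component of $\E$ on $\{a\}\times N$. It is Euler-like, that is, $\E_a=t+O(|t|^2)$. Since $\gamma$ and $\E$ vanish along $P$, we get
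\[\beta=O(|t|),\qquad \beta^{1,0}=O(|t|^2),\qquad \beta(\hY)=\E_a\mu_Y-\mu_Y.\]

Applying \eqref{eq-der} to vector fields on $P$ shows that $d_P\beta^{1,0}=0$. Restrict to an invariant connected compact submanifold with boundary $P'\subset P$ of codimension zero. Its fundamental group is finitely generated, and its loops are contractible in $P$. So, for small $t$, we have $\beta^{1,0}=d_PF$ on $P'$ with $F=O(|t|^2)$. By averaging we make $F$ invariant. Replace $\beta$ by $\beta-dF$, which changes neither \eqref{eq-der} nor $\beta(\hY)$. Now $\beta$ is a family of $1$-forms $\beta_a$ on $N$, vanishing at $0$, with $\beta_a(Y_N)=\E_a\mu_Y-\mu_Y$.

Fix $a\in P'$. By \eqref{eq-der}, the map $X+\alpha\mapsto\Lie_{\E_a}(X+\alpha)-\alpha+\iota_Xd\beta_a$ preserves the sections of $L_{\pi_N}$. Adding to it the bracket with $\pi_N^\sharp\beta_a+\beta_a$ cancels the last term. Hence the Euler-like vector field $\E'=\E_a+\pi_N^\sharp\beta_a$ satisfies
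\[\Lie_{\E'}\pi_N=-\pi_N,\qquad \E'\mu_Y=\E_a\mu_Y-\beta_a(Y_N)=\mu_Y.\]
These conditions are affine and $G$-invariant, so we may average $\E'$ over $G$. An Euler-like vector field is linearized by a unique diffeomorphism germ tangent to the identity \cite{BLM}. By uniqueness, this germ is equivariant. In the new coordinates, the two equations say that $\pi_N$ and $\mu$ are linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-f}]
(a) Apply Lemma \ref{lem-torus} to $Q=P_x$, and let $\phi:TP/G\to A_S$ be the projection. An invariant complement to $\mathfrak t=H_2(P_x)$ gives a splitting of Lie algebras $\g=\g_x\oplus\mathfrak t$, in which $\phi_0$ is the first projection. Choose a connection $\theta=\theta_x+\theta_{\mathfrak t}$ on $P$. Then $\theta_x$ descends to a connection on $P_x$. Since $\mathfrak t$ is central in $\g$, the form $\varpi=d\theta_{\mathfrak t}$ descends to $P/G^0=P_x/G_x^0$. On $P_x$ it is a curvature form of $P\to P_x$, so it has the periods stated in section \ref{sec-main}.

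By Theorem \ref{thm-levi} and Lemma \ref{lem-moser}, $\pi$ is isomorphic to $\Pi(P,N)$, where $\mu=(\mu_x,\mu_{\mathfrak t})$ satisfies $d_0\mu_x=\mathrm{id}$ and $d_0\mu_{\mathfrak t}=0$. Use $\mu_x$ to identify $N$ with the germ of $\g_x^*$. Then $\mu_{\mathfrak t}$ becomes an equivariant map $f:\g_x^*\to\mathfrak t^*=H^2(P_x)$ vanishing to second order. Since $df$ vanishes on the leaves, the term $d\langle f,\theta_{\mathfrak t}\rangle$ in \eqref{eq-model} restricts on them to $\langle f,\varpi\rangle$. Thus $\Pi(P,N)=\Pi_f$.

(b) If $f=0$, then $\pi$ is linearizable. If $\pi$ is linearizable, then it is integrable near $S$, because the first order model is \cite[\S1.2]{Ma}.

Assume that $\Pi_f$ is integrable near $S$. By \cite{CF1}, the monodromy group at each regular point is then discrete. This group consists of the transverse derivatives of the symplectic areas of leafwise spheres. Let $\mathbb S\subset G_x$ be a maximal torus, and let $U\subset\mathfrak s^*$ be the intersection of an open Weyl chamber with a small ball. The natural map $(P_x/\mathbb S)\times U\to P_x\times_{G_x}\g_x^*$ is a local diffeomorphism. It pulls the leaf forms back to forms on $(P_x/\mathbb S)\times\{\xi\}$ of class
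\[[\omega_S]+\langle\xi,c\rangle+\langle f(\xi),[\varpi]\rangle,\]
where $c$ is the curvature class of $P_x\to P_x/\mathbb S$.

Since $P_x$ is simply connected, there are spheres $\sigma_j$ in $P_x/\mathbb S$ for which the periods $\int_{\sigma_j}c$ form a basis of $\mathfrak s$. Let $\sigma$ be a sphere in $P_x$, so that $\int_\sigma c=0$. For $U$ small, the copies of these spheres over $U$ lie in the integrable neighborhood. The monodromy group over $\xi\in U$ then contains a basis $\int_{\sigma_j}c+O(|\xi|)$ of $\mathfrak s$, and also the vector $d_\xi\langle f|_U,[\sigma]\rangle$. By discreteness, this vector has rational coordinates in that basis. The coordinates are continuous on the connected set $U$ and tend to $0$ with $\xi$, so they vanish. Hence $\langle f,[\sigma]\rangle=0$ on $U$. Finitely many spheres $\sigma$ span $H_2(P_x)$, and $\overline U$ meets all small coadjoint orbits. Therefore $f=0$.

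(c) By (a) and (b), we have to decide when a non-zero germ $f$ exists. Any $f$ is constant on $G_x^0$-orbits, so by equivariance it takes values in $H^2(P_x)^{G_x'}$. If this space is zero, then $f=0$.

Conversely, let $w\neq0$ be a vector in this space. The $G_x^0$-invariant polynomials on $\g_x^*$ separate the $G_x^0$-orbits, so the finite group $G_x/G_x'$ acts faithfully on them. Hence a generic $G_x^0$-orbit has trivial stabilizer in $G_x/G_x'$. Choose a $G_x^0$-invariant polynomial $\psi$ which equals $1$ on such an orbit and $0$ on its other translates. The average of $\psi\,w$ over $G_x/G_x'$ is a non-zero equivariant polynomial map. Multiplying it by an invariant positive definite quadratic form gives a non-zero $f$. Finally, if $S$ is simply connected, then $G_x$ is connected and acts trivially on $H^2(P_x)$.
\end{proof}

\end{document}
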